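\documentclass[showpacs,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact averaged equation and an elliptic soliton condensate\\ in the complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The complex Ginzburg-Landau equation with weak amplification and viscosity exhibits soliton turbulence, whose statistics were found numerically to depend only on the ratio $r$ of the two small coefficients. We calculate exactly how these terms, and a nonlinear loss, change all invariants of the nonlinear Schr\"odinger equation on a finite-gap torus with any number of phases. The drift is a closed expression in the spectrum. When the spectrum fills a smooth closed curve and forms a soliton condensate, the drift vanishes if and only if the curve is a certain ellipse. Without nonlinear loss, its semi-axes are $\sqrt{3r}$ in amplitude and $(2-\sqrt3)\sqrt r$ in wavenumber, and the mean intensity is $\sqrt3\,r/2$. This gives a one-parameter family of states with explicit distributions of the soliton parameters. The reduced equation for condensates obeys an $H$-theorem, and its positive solutions converge to the ellipse. The validity of averaging over long times is not proved.
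\end{abstract}
\pacs{05.45.Yv, 05.45.Jn, 02.30.Ik}
\maketitle

Spatio-temporal chaos in the complex Ginzburg-Landau equation takes a special form when dispersion dominates dissipation~\cite{AK,BS,KTK}. The equation is then close to the focusing nonlinear Schr\"odinger (NLS) equation, and the field consists of many interacting pulses. Sakaguchi~\cite{S} simulated this soliton turbulence and observed that the distributions of pulse amplitude and wavenumber are fixed by the ratio $r$ of amplification to viscosity. He inferred a one-parameter family of turbulent states, estimated the mean amplitude as $\sqrt{3r}$ by treating the pulses as isolated, and left the spread of wavenumbers as an open problem. The natural tool for a dense state is averaging over the invariant tori of the NLS equation. It leads to selection conditions of Melnikov type~\cite{CL,CLL} and to perturbed Whitham equations~\cite{FM,K}. Their source terms are integrals over a torus, and explicit evaluations have concentrated on one-phase waves. The limit of many phases is the soliton gas, whose densest states are called condensates~\cite{ET,TW}. Linear gain alone is equivalent to a slow change of the coupling constant, which is covered by generalized hydrodynamics~\cite{KCB}. Its effect on a gas has been studied numerically~\cite{AGMZ} and in optical fibers~\cite{F}, and atom losses have been treated in the repulsive Bose gas~\cite{BDD}. However, we know of no closed expression for the viscous term in a dense gas, nor of an explicit gas in which it balances the gain.

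In this report, we obtain both. We first derive the averaged equation in closed form for any number of phases. We then take the condensate limit, show that there is exactly one stationary condensate for each $r$, and prove that it attracts the positive solutions of the reduced equation.

We consider
\begin{equation}
i\phi_t+\tfrac12\phi_{xx}+|\phi|^2\phi=i\epsilon\,(r\phi+\phi_{xx}-\gamma|\phi|^2\phi),
\label{cgl}
\end{equation}
with $r>0$ and $\gamma\ge0$. The model of Ref.~\cite{S} is the case $\gamma=0$, with amplification $\epsilon_1=\epsilon r$ and viscosity $\epsilon_2=\epsilon$. We write $\tau=\epsilon t$, $\rho=|\phi|^2$ and $j={\rm Im}\,\phi^*\phi_x$. The spectral parameter $z$ is normalized so that a soliton with amplitude $A$ and wavenumber $k$ has the eigenvalue $z=k+iA$. The NLS hierarchy is generated by the matrix~\cite{FT}
\begin{equation}
M=\begin{pmatrix}S&-2if\\ 2ig&-S\end{pmatrix},\qquad S^2+4fg=1,
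\end{equation}
whose entries obey
\begin{equation}
S_x=2i(\phi g-\phi^*f),\qquad f_x=izf-i\phi S,\qquad g_x=-izg+i\phi^*S.
\label{zs}
\end{equation}
They have the expansions
\begin{equation}
S=1-\frac{2\rho}{z^2}-\frac{4j}{z^3}+\cdots,\qquad
f=\frac{\phi}{z}-\frac{i\phi_x}{z^2}-\frac{\phi_{xx}+2\rho\phi}{z^3}+\cdots,
\label{exp}
\end{equation}
and the coefficients of $g$ are the complex conjugates of those of $f$. The $m$th flow is $\partial M/\partial t_m=[V_m,M]$ with $V_m=(i/2)(z^mM)_+$, where $(\ )_+$ is the polynomial part. Here $t_1=x$, and $t_2=-t/2$ gives the NLS equation.

Let $\langle\ \rangle$ be a translation-invariant average, and let a prime denote differentiation. The quasimomentum $p=z+2\sum_{n\ge1}I_nz^{-n}$, defined by $p'=\langle S\rangle$, contains all the invariants: $I_1=\langle\rho\rangle$, $I_2=\langle j\rangle$, $I_3=\langle|\phi_x|^2-\rho^2\rangle$, and so on. Its variation is $\delta p=2\langle g\,\delta\phi+f\,\delta\phi^*\rangle$~\cite{FT}. Equation~(\ref{cgl}) therefore gives, exactly and order by order in $1/z$,
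\begin{equation}
\partial_\tau p=2\langle rG+B-\gamma\rho G\rangle,\qquad
G=\phi g+\phi^*f,\qquad B=\phi_{xx}g+\phi^*_{xx}f .
\label{drift}
\end{equation}
We call this quantity the drift. The problem is to express it through the spectrum.

We use the following facts of finite-gap theory~\cite{P,BBEIM}. Take distinct points $z_1,\dots,z_N$ in the upper half-plane, and put $y^2=\prod_n(z-z_n)(z-z_n^*)$. The NLS solutions with this spectral curve are smooth and fill an $N$-dimensional torus. All the flows are linear on the torus, and $yM$ is a polynomial in $z$ with coefficients that are smooth on it. From now on $\langle\ \rangle$ is the uniform average over the torus. Let $dq_m$ be the unique differential on the curve that has real periods, has no finite poles, and behaves as $\pm[mz^{m-1}+O(z^{-2})]dz$ at the two infinite points. The ratios $s_m=q_m'/q_1'$ are rational functions determined by the $z_n$. At the branch points they are the Whitham velocities of the flows $t_m$.

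Our first result is that {\it on every such torus $p'=q_1'$, and the drift is $\partial_\tau p=-Wp'$, where}
\begin{equation}
W=r(2z-s_2)+(1+\gamma)\Big[\tfrac23z^3-z^2s_2+\tfrac23\big(\langle\rho\rangle s_2-2\langle j\rangle\big)\Big]
+\frac{2\gamma}{3}\,zs_3+\frac{2-\gamma}{6}\,s_4 .
\label{W}
\end{equation}
Since $\langle\rho\rangle$ and $\langle j\rangle$ are coefficients of $p$, this is a function of the spectrum, $r$ and $\gamma$ alone.

The derivation starts from the averaging formula of Whitham theory~\cite{FFM,Kr,TW},
\begin{equation}
q_m'=\langle\Omega_m\rangle,\qquad \Omega_m=\tfrac12{\rm tr}\,[M\,\partial_z(z^mM)_+].
\label{om}
\end{equation}
We include a proof because we need a slightly stronger form. The function $y\Omega_m$ is a polynomial, and ${\rm tr}\,M^2=2$ gives $\Omega_m=mz^{m-1}+O(z^{-2})$. Thus only the periods have to be checked. Let $\Pi=(1+M)/2$, and let $\psi=\Pi\psi$ solve $\partial_{t_m}\psi=V_m\psi$ and be locally analytic in $z$. Then $\psi_z=\chi\psi+\Pi_z\psi$ with a scalar $\chi$, and
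\[
\partial_{t_m}\chi={\rm tr}\,(\Pi\,\partial_zV_m)=\tfrac i2\Omega_m,\qquad
\partial_z\ln|\psi|^2=\chi+\psi^\dagger\Pi_z\psi/|\psi|^2 .
\]
Away from the branch points, the last term and $\partial_{t_m}\ln|\psi|^2$ depend only on the direction of $\psi$, and are smooth functions on the torus. Hence $Y=-\langle\partial_{t_m}\ln|\psi|^2\rangle$ is real and single-valued on the curve, and $2i\partial_zY=\langle\Omega_m\rangle$. The periods are therefore real, which proves Eq.~(\ref{om}). The argument used only that the average is invariant under the flow $t_m$. In particular, the $x$-average of $\Omega_1=S$ equals $q_1'$ for every single solution on the torus. By Eq.~(\ref{exp}), the $x$-averages of $\rho$ and $j$ are also the same for all these solutions.

Next, we need a factorization property. The flow $t_2$ gives $\partial_{t_2}S=zS_x+2(\phi_xg+\phi_x^*f)$, and Eq.~(\ref{zs}) gives $G_x=\phi_xg+\phi_x^*f-zS_x/2$. The NLS equation thus has the two conservation laws
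\[
\rho_t+j_x=0,\qquad S_t+(zS+G)_x=0 .
\]
Expand all quantities in harmonics $e^{i{\bf n}\cdot\boldsymbol\theta}$ of the phases $\boldsymbol\theta={\bf K}x-\boldsymbol\omega t+\boldsymbol\theta_0$. If ${\bf n}\cdot{\bf K}\ne0$, then in both laws the harmonics $\pm{\bf n}$ of the flux equal those of the density multiplied by ${\bf n}\cdot\boldsymbol\omega/{\bf n}\cdot{\bf K}$. They cancel in $\langle\rho(zS+G)-jS\rangle$. If ${\bf n}\cdot{\bf K}=0$ and ${\bf n}\ne0$, the harmonics of $\rho$ and $j$ vanish by the preceding paragraph. Only ${\bf n}=0$ remains, and since $\Omega_2=2(zS+G)$,
\begin{equation}
2\langle\rho(zS+G)-jS\rangle=\langle\rho\rangle q_2'-2\langle j\rangle p'\equiv \Theta.
\label{dc}
\end{equation}
This is an instance of the div-curl identity~\cite{T}, known in field theory as $T\bar T$ factorization~\cite{Z}.

Now put $F=i(\phi_x^*f-\phi_xg)$. Equation~(\ref{exp}) gives
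\begin{align*}
\Omega_3&=(3z^2-2\rho)S+4zG+2F,\\
\Omega_4&=(4z^3-4z\rho-4j)S+6z^2G+4zF-2B-4\rho G .
\end{align*}
One integration by parts and Eq.~(\ref{zs}) give
\begin{equation}
\langle F\rangle=z\langle G\rangle-2\langle\rho S\rangle,\qquad
\langle B\rangle=-z\langle F\rangle+2\langle jS\rangle=-z^2\langle G\rangle+2\langle(z\rho+j)S\rangle .
\label{parts}
\end{equation}
Therefore $q_3'=3z^2p'+6z\langle G\rangle-6\langle\rho S\rangle$. In $\langle\Omega_4\rangle$ we eliminate $\langle F\rangle$ by Eq.~(\ref{parts}) and $\langle\rho G\rangle$ by Eq.~(\ref{dc}):
\begin{align*}
q_4'&=4z^3p'+10z^2\langle G\rangle-8\langle(z\rho+j)S\rangle-2\Theta-2\langle B\rangle\\
&=4z^3p'+6z^2\langle G\rangle-2\Theta-6\langle B\rangle .
\end{align*}
The unknown averages have combined into $\langle B\rangle$, which is why the equation closes. Equations (\ref{dc}) and (\ref{parts}) also give $2\langle\rho G\rangle=\langle B\rangle+z^2\langle G\rangle-4z\langle\rho S\rangle+\Theta$. Solving these linear relations, we find
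\begin{align}
2\langle G\rangle&=q_2'-2zp',\label{G}\\
2\langle B\rangle&=-\tfrac23z^3p'+z^2q_2'-\tfrac13q_4'-\tfrac23\Theta,\\
2\langle\rho G\rangle&=\tfrac23z^3p'-z^2q_2'+\tfrac23zq_3'-\tfrac16q_4'+\tfrac23\Theta .
\end{align}
Substitution into Eq.~(\ref{drift}) proves Eq.~(\ref{W}).

If $dp$ does not vanish at the branch points, the drift is realized by the motion
\begin{equation}
dz_n/d\tau=W(z_n).
\label{whit}
\end{equation}
Indeed, under this motion $\partial_\tau p+Wp'$ has no poles, has real periods and vanishes at infinity, so it is zero. Equation~(\ref{whit}) is the averaged equation, and for $\gamma=0$ its only parameter is $r$. As a check, take $\gamma=0$, $\langle\rho\rangle=\langle j\rangle=0$ and the free-soliton values $s_m={\rm Im}\,z^m/{\rm Im}\,z$. Then $dA/d\tau=2A(r-k^2-A^2/3)$ and $dk/d\tau=-4A^2k/3$. These are the known equations for an isolated soliton~\cite{HK}, and the first is the balance used in Ref.~\cite{S}.

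We now let the number of phases grow. Let $\Gamma$ be a simple closed $C^2$ curve, symmetric about the real axis. Suppose that the $2N$ branch points divide $\Gamma$ into arcs whose lengths lie between two fixed positive multiples of $1/N$. The limit $N\to\infty$ is a soliton condensate, of which the circular one is a known example~\cite{ET,TW2}. Let $p_\Gamma(z)=z+O(1/z)$ map the exterior of $\Gamma$ conformally onto the complement of a real segment. Let $z(p)$ be the inverse map, and let $Q_m(p)$ be the polynomial part of $z(p)^m$. Then
\begin{equation}
q_m'=Q_m'(p_\Gamma)\,p_\Gamma'+O(N^{-1/2})
\label{lim}
\end{equation}
uniformly on compact sets outside $\Gamma$. Limits of this kind were studied for shrinking bands in Ref.~\cite{TW}, and the present case has a short proof.

Choose the constant in $Y={\rm Im}\,q_m$ so that $Y$ is odd under the exchange of sheets. Over the exterior of $\Gamma$ the two sheets are separate. Let $Y_0=\pm{\rm Im}\,Q_m(p_\Gamma)$ on them, and let $Y_0=0$ over the interior. This function is continuous because $p_\Gamma$ is real on $\Gamma$. The difference $U=Y-Y_0$ is odd, bounded, and harmonic off $\Gamma$. The jump of its normal derivative across $\Gamma$ comes from $Y_0$ and is bounded independently of $N$. Green's formula gives
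\[
E\equiv\int|\nabla U|^2d^2z\le C\|U\|_{L^2(\Gamma)},
\]
where $C$ denotes constants independent of $N$. On the other hand, $U$ changes sign around each branch point. On every circle that surrounds only that point, Wirtinger's inequality gives $\oint U^2d\theta\le4\oint U_\theta^2d\theta$. On a disk of radius $c/N$ about the point, with $c$ small, we thus have $\int U^2\le CN^{-2}\int|\nabla U|^2$. The Poincar\'e and trace inequalities for $|U|$ extend this bound to concentric disks of radius $C/N$, which cover $\Gamma$ with bounded overlap, and yield $\|U\|_{L^2(\Gamma)}^2\le CE/N$. Hence $E\le C/N$. Outside $\Gamma$ the analytic function $2i\partial_zU$ is the error term in Eq.~(\ref{lim}), and the mean value property completes the proof.

From now on $p$ means $p_\Gamma$, and we put $z(p)=p+\zeta(p)$. The point of $\Gamma$ labelled by a real $p$ has the height $A(p)={\rm Im}\,\zeta(p+i0)\ge0$, and
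\[
\zeta(p)=\frac1\pi\int\frac{A(v)\,dv}{v-p}=-\frac{2\langle\rho\rangle}{p}-\frac{2\langle j\rangle}{p^2}-\cdots .
\]
By Eq.~(\ref{lim}), the velocities become the polynomials $s_m=Q_m'(p)$:
\[
s_2=2p,\qquad s_3=3p^2-6\langle\rho\rangle,\qquad s_4=4p^3-16\langle\rho\rangle p-8\langle j\rangle .
\]
The equation $\partial_\tau p=-Wp'$ at fixed $z$ means $\partial_\tau z=W$ at fixed $p$. Substituting the velocities into Eq.~(\ref{W}), we obtain the reduced equation
\begin{equation}
\partial_\tau\zeta=2\big(r-2\gamma\langle\rho\rangle-p^2\big)\zeta+\tfrac23(1+\gamma)\zeta^3-4\big(\langle\rho\rangle p+\langle j\rangle\big).
\label{red}
\end{equation}

Our second result is that {\it the drift of every invariant tends to zero as $N\to\infty$ if and only if $\Gamma$ is the ellipse}
\begin{equation}
\frac{k^2}{k_0^2}+\frac{A^2}{A_0^2}=1,\qquad A_0=\nu\alpha,\qquad k_0=(2-\nu)\alpha,\qquad
\nu=\sqrt{\frac3{1+\gamma}},\qquad \alpha^2=\frac r{1+\gamma\nu}.
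\label{ell}
\end{equation}
This is a selection rule for Eq.~(\ref{cgl}) itself. Suppose that homogeneous stationary ensembles of Eq.~(\ref{cgl}) converge as $\epsilon\to0$ to the uniform measure on a torus, in the averages of all polynomials in $\phi$, $\phi^*$ and their $x$-derivatives. Then Eq.~(\ref{drift}) shows that the drift on that torus is zero. If such tori fill a curve in the above sense, the curve must be the ellipse (\ref{ell}).

To prove the result, we put $p=\alpha u$, $\zeta=\alpha\xi/\sqrt{1+\gamma}$ and $T=\alpha^2\tau$. On the real axis we write $\xi=h+ia$, so that $h$ is the Hilbert transform of $a\ge0$. Define
\[
n_l=\int u^la\,du,\qquad n_*=\sqrt3\,\pi,\qquad \lambda=\frac{n_0}{n_*},\qquad
\kappa=1-\gamma\nu(\lambda-1),\qquad \ell=\frac{n_0u+n_1}{\pi}.
\]
Equation~(\ref{red}) and its imaginary part become
\begin{align}
\partial_T\xi&=2(\kappa-u^2)\xi+\tfrac23\xi^3-2\ell,\label{xi}\\
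\partial_Ta&=2\Lambda a,\qquad \Lambda=\kappa-u^2+h^2-a^2/3 .\label{a}
\end{align}
The two forms are equivalent, because the right side of Eq.~(\ref{xi}) is the Cauchy transform of its imaginary part. They have the stationary solution
\begin{equation}
\xi_*=-\sqrt3/w,\qquad u=w+1/w,\qquad |w|\ge1,
\end{equation}
for which $a_*=(\sqrt3/2)\sqrt{4-u^2}$ on $|u|\le2$, $n_0=n_2=n_*$, $n_1=0$ and $\kappa=1$. Indeed, the right side of Eq.~(\ref{xi}) is then $2\sqrt3\,[(w+w^{-1}+w^{-3})-w^{-3}-(w+w^{-1})]=0$. The corresponding map $z=\alpha[w+(1-\nu)/w]$ is one-to-one because $|1-\nu|<1$, and it takes $|w|=1$ to the ellipse (\ref{ell}). On this curve each drift is $O(N^{-1/2})$ by Eq.~(\ref{lim}).

Both uniqueness and relaxation follow from one identity for the functional
\begin{equation}
H=\frac{n_0^2}{2n_*}-\int a_*\ln a\,du ,
\end{equation}
whose logarithmic term is of the type used by Volterra in population dynamics. By Eq.~(\ref{a}), $dH/dT=-R/n_*$, where
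\[
R=2n_*\int a_*\Lambda\,du-2n_0\int a\Lambda\,du .
\]
We evaluate $R$ for any H\"older continuous $a\ge0$ with sufficient decay. Closing the contour in the upper half-plane gives $\int\xi^3du=\int\xi_*\xi^2du=0$. The imaginary parts yield
\[
\int a\Lambda\,du=\kappa n_0-n_2,\qquad
\int a_*\Lambda\,du=(\kappa-1)n_*+\frac23\int a_*a^2du-2\int h_*ah\,du .
\]
Here $h_*=(\sqrt3/2)[e(u)-u]$, where $e(u)={\rm sgn}(u)\sqrt{u^2-4}$ for $|u|>2$ and $e(u)=0$ otherwise. Inserting the Hilbert integral for $h$ and symmetrizing, we obtain
\[
-2\int h_*ah\,du=\frac{3}{2n_*}(J-n_0^2),\qquad
J=\iint\frac{e(u)-e(v)}{u-v}\,a(u)a(v)\,du\,dv .
\]
We have $J\ge0$ because $e$ is nondecreasing. It follows that
\begin{equation}
R=D+3J+2\gamma\nu n_*^2(\lambda+1)(\lambda-1)^2,\qquad
D=2\pi\int_{-2}^2\sqrt{4-u^2}\,a^2du-5n_0^2+2n_0n_2 .
\label{R}
\end{equation}
To determine the sign of $D$, set $u=2\cos\theta$ for $|u|\le2$ and define
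\[
c_l=\int_{-2}^2a\cos l\theta\,du,\qquad b_0=\int_{|u|>2}a\,du,\qquad b_2=\int_{|u|>2}(u^2-4)a\,du .
\]
Then $n_0=c_0+b_0$ and $n_2=2c_0+2c_2+4b_0+b_2$. By Parseval's formula for $2a\sin\theta$, the first term of $D$ is $2c_0^2+4\sum_{l\ge1}c_l^2$. Collecting terms gives
\begin{equation}
D=(c_0+2c_2+b_0)^2+2b_0^2+2n_0b_2+4\sum_{l\ne0,2}c_l^2 .
\label{D}
\end{equation}
Thus $R\ge D\ge0$, and $D=0$ only if $a=\lambda a_*$. In particular, $H$ never increases.

Now let $\Gamma$ be any curve with zero limiting drift. Its profile $a$ is nonzero, H\"older continuous and compactly supported. By analytic continuation from infinity,
\[
\xi^3-3(u^2-\kappa)\xi-3\ell=0
\]
holds on the real axis. Since $a\Lambda=0$, we have $n_2=\kappa n_0$. Hence $\kappa>0$, and the zero $-n_1/n_0$ of $\ell$ lies in $|u|<\sqrt\kappa$ by the Schwarz inequality. The cubic has nonreal roots exactly where $\Delta=4(u^2-\kappa)^3-9\ell^2$ is negative, which includes $|u|\le\sqrt\kappa$. On each remaining half-line, $\Delta$ has the sign of the convex function $2(u^2-\kappa)^{3/2}-3|\ell|$, which is negative at the finite end and tends to $+\infty$. So $\Delta$ has just two real zeros $u_-<u_+$.

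At an endpoint of an interval on which $a>0$, two conjugate roots merge and $\Delta=0$. Therefore $a>0$ exactly on $(u_-,u_+)$, and $\Lambda=0$ there. Outside $[u_-,u_+]$, $\xi$ is a simple real root, and $3\Lambda=3(\kappa-u^2+\xi^2)$ is the $\xi$-derivative of the cubic. It cannot vanish, and it is negative at infinity. Thus $\Lambda\le0$ everywhere, so that $R\le0$. Equations (\ref{R}) and (\ref{D}) force $a=\lambda a_*$. Finally, $\Lambda=\kappa-1+(\lambda^2-1)(u^2-1)$ must vanish on $|u|<2$, which gives $\lambda=1$. This proves the second result.

The statistics of the selected state are explicit. In our normalization the density of states of a soliton gas~\cite{ET,TW} is $\nabla^2{\rm Im}\,p/4\pi$. Since ${\rm Im}\,p$ vanishes inside $\Gamma$, this is the measure $dp/4\pi$ on the upper arc. On the ellipse, $p=2\alpha\cos\theta$, $k=k_0\cos\theta$ and $A=A_0\sin\theta$. There are thus $\alpha/\pi$ solitons per unit length, with the distributions
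\begin{equation}
P(A)=\frac{A}{A_0\sqrt{A_0^2-A^2}}\quad(0<A<A_0),\qquad P(k)=\frac1{2k_0}\quad(|k|<k_0).
\end{equation}
The mean intensity is $\langle\rho\rangle=\nu\alpha^2/2$. Equation~(\ref{G}) becomes $\langle G\rangle=(p-z)p'$, and its $z^{-3}$ term reads $2\langle|\phi_x|^2\rangle-4\langle\rho^2\rangle=2I_3-4I_1^2$. Hence $\langle\rho^2\rangle=2\langle\rho\rangle^2$, as for other condensates~\cite{C,TW2}. For the model of Ref.~\cite{S}, the mean amplitude, the root mean square wavenumber and the field moments are
\begin{equation}
\overline A=\frac\pi4\sqrt{3r},\qquad k_{\rm rms}=\Big(\frac2{\sqrt3}-1\Big)\sqrt r,\qquad
\langle|\phi|^2\rangle=\frac{\sqrt3}2\,r,\qquad \langle|\phi|^4\rangle=\frac32\,r^2 .
\label{num}
\end{equation}
The isolated-soliton value $\sqrt{3r}$ reappears as the upper edge of $P(A)$. At $\gamma=2$ the ellipse is the circular condensate of Ref.~\cite{ET}.

Lastly, we regard Eq.~(\ref{a}) as an evolution equation in its own right, and allow a tail of weak waves at all wavenumbers. Our third result is that {\it every positive initial profile with $(1+u^2)^3a$ in the Sobolev space $H^1(\mathbb R)$ has a unique global solution in this class, and $a$ converges weakly to $a_*$, with $n_0\to n_*$.}

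Multiplication by $e^{-2u^2T}$ is a strongly continuous semigroup on this weighted space. The other terms are locally Lipschitz, because $H^1$ is an algebra on which the Hilbert transform is bounded. A unique local solution therefore exists, and $a=a|_{T=0}\exp(2\int\Lambda\,dT)$ stays positive. If $\sup|\xi|$ is bounded on a finite time interval, this formula bounds $\sup(1+u^2)^3a$. The nonlinear terms then grow at most linearly in the norm, and the solution continues. It remains to bound $\xi$ on finite time intervals.

Contour integration gives
\begin{equation}
\frac{dn_0}{dT}=2(\kappa n_0-n_2),\qquad \frac{dn_2}{dT}=2(\kappa n_2-n_4)+\frac{2n_0^3}{3\pi^2}.
\label{mom}
\end{equation}
Since $\kappa\le1+\gamma\nu$, the quantities $n_0$, $n_2$, $n_1$ and $\kappa$ are bounded. For large real $u$, the term $-2u^2\xi$ in Eq.~(\ref{xi}) keeps $|\xi|\le1$. On the remaining compact interval, Eqs.~(\ref{xi}) and (\ref{a}) give
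\[
\partial_T\ln\frac{(1+|\xi|^2)^{3/2}}{a}=2(h^2-a^2)-2\Big(h^2-\frac{a^2}3\Big)+O(1)=-\frac43a^2+O(1),
\]
where $O(1)$ is uniform in $\xi$. The argument of the logarithm is initially bounded and is at least $1+|\xi|^2$. Hence $\xi$ is bounded, and the solution is global.

By Jensen's inequality, $H\ge n_*(\lambda^2/2-\ln\lambda)+{\rm const}$. Since $H$ does not increase, $\lambda$ stays in a compact subset of $(0,\infty)$. By Eq.~(\ref{R}), $D$ and $(\kappa-1)^2$ are integrable over $0<T<\infty$. Equation~(\ref{D}) also gives
\[
\int|a-\lambda a_*|\,du+|n_1|+|n_2-n_0|\le C(\sqrt D+D).
\]
On the window $[T,T+1]$, the time averages of the left side and of $|\kappa-1|$ therefore tend to zero as $T\to\infty$. By Eq.~(\ref{mom}), $\lambda$ varies by $o(1)$ over the window. Fix $u$ with ${\rm Im}\,u>0$. Then $\xi(u)-\lambda\xi_*(u)$ tends to zero in the mean over the window, while Eq.~(\ref{xi}) gives, uniformly for $0\le\sigma\le1$,
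\[
\xi(u,T+\sigma)=\xi(u,T)+\tfrac23\sigma\lambda(\lambda^2-1)\xi_*(u)^3+o(1).
\]
An affine function of $\sigma$ can approach a constant in the mean only if its slope tends to zero and its initial value approaches that constant. Hence $\lambda\to1$ and $\xi(u,T)\to\xi_*(u)$. Convergence of the Cauchy transforms and of the masses implies weak convergence of $a$, which proves the third result.

In summary, the drift of all NLS invariants under the cubic Ginzburg-Landau perturbation has the closed form (\ref{W}) on every finite-gap torus. For the model of Ref.~\cite{S} it contains only the ratio $r$. Among condensates on smooth closed curves it selects a single ellipse for each $r$. This is an explicit one-parameter family of stationary states of the averaged dynamics, with known distributions of amplitude and wavenumber, and it attracts the positive solutions of the reduced equation. Several questions remain open. We have not proved that solutions of Eq.~(\ref{cgl}) follow the averaged equation for times of order $1/\epsilon$, where resonances may matter. The reduced equation describes a spectrum only while the curve $p+\zeta(p)$ does not intersect itself, and we do not claim that this property persists. Stationary states other than condensates exist, such as periodic wave trains~\cite{CL}, and we have not shown that the simulations of Ref.~\cite{S} reach a condensate. Moreover, our $A$ and $k$ are spectral parameters, which differ in a dense gas from the heights and local wavenumbers of the peaks recorded there. The field moments in Eq.~(\ref{num}) are free of this ambiguity and could be tested directly.

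\end{document}
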